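\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,mathtools,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathcal K}
\newcommand{\G}{\mathcal G}
\newcommand{\X}{\mathcal X}

\title[A converse to log-concavity]{A converse to log-concavity for $h$-vectors of broken circuit complexes and matroid complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Which sequences are $h$-vectors of broken circuit complexes, or of independence complexes, of matroids? Log-concavity is known to be necessary. We prove a converse for every length: an integer sequence with ratios $\rho_i=h_i/h_{i-1}$ occurs for both kinds of complexes whenever
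$$(2+\varepsilon)\rho_{i+1}\le \rho_i\le \rho_{i+1}^2/C ,$$
where $C$ depends only on $\varepsilon$ and the length. Both the factor $2$ and the exponent $2$ are optimal. We deduce that the $h$-vectors of matroids of fixed rank are asymptotically all the lattice points of a compact body, and we determine this body in rank at most four.
\end{abstract}

\maketitle

\section{Introduction}

Two simplicial complexes carry much of the enumerative theory of a loopless matroid $M$. The \emph{independence complex} $IN(M)$ consists of the independent sets. The \emph{broken circuit complex} $BC(M)$, which originates in work of Whitney \cite{Wh32} and Rota \cite{Ro64}, is defined after ordering the ground set: its faces are the sets that include no circuit with its least element removed. The face numbers of $BC(M)$ are the unsigned coefficients of the characteristic polynomial of $M$.

Call a sequence $(h_0,\ldots,h_s)$ with $h_0=1$ and $h_s\neq0$ an \emph{$IN$-vector}, respectively a \emph{$BC$-vector}, of length $s$ if it is the $h$-vector of such a complex with the final zeros omitted. Brylawski \cite{Bry77} showed that every $IN$-vector is a $BC$-vector. The following problem is the subject of this paper.

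\begin{problem}\label{prob}
Characterize the $BC$-vectors and the $IN$-vectors.
\end{problem}

Work on this problem has concentrated on necessary conditions. Both kinds of vectors are $O$-sequences, and Stanley \cite{Sta77} conjectured that $IN$-vectors are pure $O$-sequences. Chari \cite{Ch97} and Swartz \cite{Sw03} proved that $IN$-vectors are strongly flawless, that is, $h_i\le h_j$ for $i\le j\le s-i$. Juhnke-Kubitzke and Le \cite{JKL} showed that the same property of $BC$-vectors follows from unimodality. Log-concavity was established by Huh \cite{Hu15} in characteristic zero and by Ardila, Denham and Huh \cite{ADH} in general. For the face numbers, ultra-log-concavity is also known \cite{ALOV,BH,DLM}.

Much less is known about sufficient conditions, and in \cite{JKL} a characterization is described as out of reach. In length two there are results of Stokes \cite{Sto} on $IN$-vectors and of Martinov \cite{Ma} on real line arrangements, and already there the attainable values have gaps. Huh \cite{Hu12} proved that a positive log-concave sequence has a \emph{multiple} that is the multidegree of an irreducible subvariety of a product of two projective spaces. That theorem does not produce matroids, and an $h$-vector cannot be rescaled.

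Our main result is a converse to log-concavity in every length. For a positive sequence put $\rho_i=h_i/h_{i-1}$, so that log-concavity reads $\rho_{i+1}\le\rho_i$.

\begin{theorem}\label{thA}
For all $s\ge2$ and $\varepsilon>0$ there is a constant $C$ with the following property. Let $h=(1,h_1,\ldots,h_s)$ be a sequence of positive integers such that
\begin{equation}\label{hyp}
(2+\varepsilon)\rho_{i+1}\le\rho_i\le \rho_{i+1}^2/C\qquad\text{for }1\le i<s.
\end{equation}
Then $h$ is the $h$-vector of $IN(M)$ and of $BC(M')$ for matroids $M$ and $M'$ representable over $\Q$.
\end{theorem}

The factor $2$ cannot be lowered and the exponent $2$ cannot be raised. For $IN$-vectors this is true at each index separately. In fact, the upper bound in \eqref{hyp} marks the point at which a divisibility obstruction appears (Proposition \ref{sharp}).

Theorem \ref{thA} leads to an asymptotic answer to Problem \ref{prob} for $IN$-vectors. Define the \emph{density vector} of $h$ by
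$$p(h)=(p_2,\ldots,p_s),\qquad p_i=i!\,h_i/h_1^i .$$
Given a probability distribution on the ground set of a loopless matroid, consider the probabilities that $2,3,\ldots,s$ random samples are distinct and form an independent set. Let $\K_s\subseteq[0,1]^{s-1}$ be the closure of the set of vectors obtained in this way.

\begin{theorem}\label{thB}
Let $s\ge2$. The set $\K_s$ is the closure of its interior, and its boundary has measure zero. For each $\varepsilon>0$ there is $n_0$ such that, if $h=(1,h_1,\ldots,h_s)$ is an integer sequence with $h_1\ge n_0$ and $p(h)$ has distance at least $\varepsilon$ from that boundary, then
$$h\text{ is an $IN$-vector}\iff p(h)\in\K_s .$$
In particular, the number of $IN$-vectors of length $s$ with $h_1=n$ is asymptotic to
$$\frac{\operatorname{vol}(\K_s)}{2!\,3!\cdots s!}\;n^{\binom{s+1}{2}-1}.$$
\end{theorem}

Thus there are no arithmetic restrictions inside the body, and a positive proportion of all $O$-sequences of any fixed length come from matroids.

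There is a natural candidate for $\K_s$. For $0\le t_1\le\cdots\le t_{s-1}\le1$, let $p_i$ be the probability that, among $i$ uniform random points of $[0,1]$, at most $j$ lie in $[0,t_j]$ for every $j$. Let $\G_s$ be the set of the resulting vectors $(p_2,\ldots,p_s)$.

\begin{theorem}\label{thC}
The following statements hold:
\begin{enumerate}[\rm(i)]
\item $\G_s\subseteq\K_s$ for all $s$, with equality for $s\le4$.
\item For $s\le3$, Theorem \ref{thB} remains true with $BC$-vectors in place of $IN$-vectors.
\item $\G_s\ne\K_s$ for all sufficiently large $s$.
\end{enumerate}
\end{theorem}

Explicit inequalities for $\G_3$ and $\G_4$ are given in \eqref{G3} and \eqref{G4}. Part (ii) rests on a new inequality for the roots of the characteristic polynomial of an arbitrary matroid (Theorem \ref{power}). We do not obtain an explicit description of $\K_s$ for $s\ge5$.

The proof of Theorem \ref{thA} raises the rank one step at a time. Adding generic points outside a hyperplane gives the next entry of $h$ approximately, with a surplus. We remove the surplus exactly by moving some of the new points into special hyperplanes (Lemma \ref{lift}). This requires hyperplanes of the previous matroid whose numbers of bases occur at all scales, and the construction produces such hyperplanes for the next step as well. Theorem \ref{thB} then follows because $IN$-vectors form a semigroup.

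Section \ref{sec2} fixes notation. Section \ref{sec3} contains the proof of Theorem \ref{thA}, its application to Orlik--Terao algebras, and its optimality. Theorems \ref{thB} and \ref{thC} are proved in Sections \ref{sec4} and \ref{sec5}, and Section \ref{sec6} lists some open questions.

\section{Preliminaries}\label{sec2}

\subsection{Matroids}
Our terminology is that of \cite{Ox}. \emph{Lines}, \emph{planes} and \emph{hyperplanes} are flats of rank $2$, of rank $3$ and of corank $1$. We write $U_{r,n}$ for a uniform matroid and $T_rM$ for the truncation of $M$ to rank $r$. The number of independent $i$-sets of $M$ is $f_i(M)$, and the number of bases is $b(M)$. For a flat $X$ we abbreviate $b(M|X)$ to $b(X)$. Adjoining a fixed element outside $X$ shows that $b(X)\le b(M)$ when $X$ is a hyperplane.

If $M$ has rank $r$, the $h$-vector of $IN(M)$ is the coefficient sequence of
$$H_M(t)=\sum_{i=0}^r f_i(M)\,t^i(1-t)^{r-i}.$$
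Equivalently,
\begin{equation}\label{fh}
f_i=\sum_{j=0}^i\binom{r-j}{i-j}h_j .
\end{equation}
We have $H_{M\oplus N}=H_MH_N$, and the degree of $H_M$ is the rank minus the number of coloops \cite{Bj}. Hence an $IN$-vector of length $s$ comes from a loopless matroid of rank $s$ on $h_1+s$ elements. Since $H_M/(1-t)^r=\sum_i f_i\cdot(t/(1-t))^i$, for $q\le r$ we have
\begin{equation}\label{trunc}
H_{T_qM}\equiv H_M/(1-t)^{r-q}\pmod{t^{q+1}}.
\end{equation}

\subsection{Broken circuit complexes}
Let $w_i(M)$ be the number of faces of $BC(M)$ of size $i$. The $h$-vector of $BC(M)$ is given by \eqref{fh} with $w_i$ in place of $f_i$. The numbers $w_i$ are unchanged by simplification. If $M$ is simple with $n$ elements, then
\begin{equation}\label{w2}
w_1=n,\qquad w_2=\sum_{L\text{ a line}}(|L|-1),
\end{equation}
and $w_i(M)=w_i(M-e)+w_{i-1}(M/e)$ for each element $e$; see \cite{Bj}.

\begin{lemma}\label{bc}
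The following statements hold:
\begin{enumerate}[\rm(i)]
\item If $M'$ is the free coextension of $M$, then $BC(M')$ and $IN(M)$ have the same $h$-vector. If $M$ is representable over $\Q$, so is $M'$.
\item Every $BC$-vector of length $s\ge1$ comes from a simple matroid of rank $s+1$ on $h_1+s+1$ elements.
\end{enumerate}
\end{lemma}

\begin{proof}
The first assertion of (i) is \cite[Theorem 4.2]{Bry77}. Duals and free extensions preserve representability over an infinite field, which gives the second. For (ii), simplify, discard the components of rank one, and join the other components by parallel connections. The $h$-vector does not change, and for a connected matroid its length is one less than the rank; see \cite[Section 2.2]{JKL}.
\end{proof}

\section{Realizing log-concave sequences}\label{sec3}

In the first two lemmas, $r\ge2$ and $N$ is a loopless matroid of rank $r-1$ on a set $E$. For a hyperplane $X$ of $N$ and $k\ge1$, put
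$$\varphi_X(k)=f_{r-1}\big((N|X)\oplus U_{k,k}\big),\qquad \psi_X(k)=f_r\big((N|X)\oplus U_{k,k}\big).$$

\begin{lemma}\label{lift}
Suppose that $N$ is representable over $\Q$. Let $Y$ be a finite set disjoint from $E$, let $S_1,\ldots,S_m$ be disjoint subsets of $Y$ that do not cover $Y$, and let $X_1,\ldots,X_m$ be hyperplanes of $N$, not necessarily distinct. Assume $|S_l|\ge2$ for all $l$. Then there is a loopless matroid $M$ of rank $r$ on $E\cup Y$, representable over $\Q$, such that
\begin{equation}\label{liftH}
H_M\equiv\frac{H_N}{(1-t)^{|Y|-1}}-t^r\sum_{l=1}^m\psi_{X_l}(|S_l|)\pmod{t^{r+1}}.
\end{equation}
Moreover, $M$ has a hyperplane with $b(N)$ bases, one with $b(X)$ bases for each hyperplane $X$ of $N$, and one with $\varphi_{X_l}(|S_l|)$ bases for each $l$.
\end{lemma}

\begin{proof}
Represent $N$ by vectors $v_e$ in $V=\Q^{r-1}$. Partition $Y$ into blocks, namely the sets $S_l$ and the remaining singletons. Let $V_S$ be the span of $X_l$ if $S=S_l$, and let $V_S=0$ if $S$ is a singleton. In $V\oplus\Q$, represent $e\in E$ by $(v_e,0)$ and an element $y$ of a block $S$ by $(u_S+x_y,1)$. Here $u_S\in V$ and $x_y\in V_S$ are generic.

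We claim that a set $J$ with $|J|\le r$ is independent if and only if $J\cap E$ is independent in $N$ and $J$ is not an $r$-subset of any $X_l\cup S_l$. Both conditions are clearly necessary. Suppose they hold and that $J$ meets $q\ge1$ blocks. By taking differences, $J$ is independent exactly when the following $|J|-1$ vectors of $V$ are:
\begin{itemize}
\item the vectors $v_e$ with $e\in J\cap E$;
\item $|J\cap S|-1$ differences $x_y-x_{y'}\in V_S$ for each block $S$ met by $J$;
\item $q-1$ differences between representatives of distinct blocks.
\end{itemize}
Vectors of the second type can be prescribed arbitrarily in $V_S$, and those of the third type arbitrarily in $V$. Choose them in this order, each outside the span of its predecessors. That span always has dimension at most $r-2$. So the choice can fail only for a vector in some $V_{S_l}$ whose predecessors span $V_{S_l}$. Such a vector is the $(r-1)$st, and hence the last. This forces $|J|=r$, $q=1$ and $J\subseteq X_l\cup S_l$, which is excluded. Independence is a Zariski open condition, so the claim follows.

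Thus the independent sets of $M$ are those of $T_r(N\oplus U_{|Y|,|Y|})$, except that $\sum_l\psi_{X_l}(|S_l|)$ bases are missing. Formula \eqref{liftH} now follows from \eqref{trunc}. The required hyperplanes are $E$, the sets $X\cup\{y\}$ with $y$ in no $S_l$, and the sets $X_l\cup S_l$.
\end{proof}

The next lemma shows that few new elements suffice to remove a prescribed number of bases.

\begin{lemma}\label{greedy}
Let $X$ be a hyperplane of $N$ and put $b=b(X)$.
\begin{enumerate}[\rm(i)]
\item We have $\varphi_X(1)=b$, and for $k\ge1$,
$$\varphi_X(k)\ge kb,\qquad \varphi_X(k+1)\le r\varphi_X(k),\qquad \psi_X(k)\le k\varphi_X(k).$$
\item For each integer $a\ge0$ there is a possibly empty list of integers $k_1,k_2,\ldots\ge2$ with
$$0\le a-\sum_i\psi_X(k_i)<b\qquad\text{and}\qquad\sum_i k_i\le4(r+1)\sqrt{a/b}.$$
\end{enumerate}
\end{lemma}

\begin{proof}
In a matroid of rank at least $j$, every independent $(j-1)$-set extends, so $f_{j-1}\le jf_j$. Adding a coloop therefore multiplies $f_j$ by at most $j+1$. This gives $\varphi_X(k+1)\le r\varphi_X(k)$ for $k\ge1$ and $\psi_X(k+1)\le(r+1)\psi_X(k)$ for $k\ge2$. The rest of (i) is immediate, as are $\psi_X(2)=b$ and $\psi_X(k)\ge\binom k2b$.

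For (ii), as long as $a\ge b$, subtract $\psi_X(k)$ from $a$, with $k$ as large as possible. Then $k^2/4\le\binom k2\le a/b$, and $a$ is multiplied by at most $r/(r+1)$. The sum of the chosen values of $k$ is therefore at most
$$\frac{2\sqrt{a/b}}{1-\sqrt{r/(r+1)}}\le4(r+1)\sqrt{a/b}.\qedhere$$
\end{proof}

We can now prove the main result.

\begin{proof}[Proof of Theorem \ref{thA}]
By Lemma \ref{bc}(i) it suffices to construct $M$. Put $\delta=\varepsilon/(2+\varepsilon)$ and $\Gamma=2/\delta$. Choose $0<\theta\le\delta/2$ and then $\eta>0$ so small that
\begin{equation}\label{const}
2^{s+2}(s+1)\sqrt{2\theta\Gamma/\delta}\le\delta/2,\qquad 2^{s+3}s\eta^2\le\theta,\qquad 2^{s+1}\eta\le\delta/2 .
\end{equation}
Let $C=\max\{1/\theta,1/\eta\}$. Condition \eqref{hyp} implies $\rho_i\ge2C$ for all $i$.

\medskip\noindent\emph{Step 1: the intermediate $h$-vectors.}
For an integer $L\ge0$, let $c_i(L)$ be the coefficient of $t^i$ in $(1-t)^L\sum_jh_jt^j$. Fix $2\le r\le s$ and suppose that $L\le2\rho_r$ and $1\le i\le r$. In the sum
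$$c_i(L)=\sum_j(-1)^j\binom Lj h_{i-j},$$
the terms decrease in absolute value from $j=1$ on, because $\rho_{r-1}\ge L$. Consequently
\begin{equation}\label{alt}
h_i-Lh_{i-1}\le c_i(L)\le\min\{h_i,\ h_i-Lh_{i-1}+\tfrac12L^2h_{i-2}\},
\end{equation}
where $h_{-1}=0$. In particular,
\begin{equation}\label{comp}
\delta h_i\le c_i(L)\le h_i\qquad\text{for } 0\le i<r\text{ and }L\le2\rho_r .
\end{equation}

Put $A_r=\theta\rho_r^2h_{r-2}$. By \eqref{hyp}, $h_{r-1}\le A_r\le\theta h_r$. The upper bound in \eqref{alt} gives
$$c_r(\lfloor2\rho_r\rfloor)\le-\delta h_r+h_{r-1}\le-A_r .$$
Let $L_r$ be the least $L\ge0$ with $c_r(L)\le-A_r$. Then $L_r\le2\rho_r$, and the lower bound in \eqref{alt} shows that $L_r\ge\rho_r$. Since $c_r(L)-c_r(L+1)=c_{r-1}(L)\le h_{r-1}$ in this range, the integer $\Delta_r=-c_r(L_r)$ satisfies
\begin{equation}\label{surplus}
A_r\le\Delta_r\le2A_r .
\end{equation}
Set $L_{s+1}=0$. For $r<s$ we have $L_{r+1}\le2\rho_{r+1}\le(1-\delta)\rho_r$. Thus for all $2\le r\le s$,
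\begin{equation}\label{room}
L_r-L_{r+1}\ge\delta\rho_r .
\end{equation}

For $r=1,\ldots,s$ we will construct a loopless matroid $M_r$ of rank $r$, representable over $\Q$, and a family $\X_r$ of fewer than $2^r$ of its hyperplanes, such that:
\begin{enumerate}[(a)]
\item the $h$-vector of $IN(M_r)$ is $(c_0(L_{r+1}),\ldots,c_r(L_{r+1}))$;
\item the intervals $[b(X),\Gamma\rho_rb(X)]$ with $X\in\X_r$ cover $[1,b(M_r)]$.
\end{enumerate}
Then $M=M_s$ proves the theorem. By \eqref{comp}, property (a) implies
\begin{equation}\label{bases}
\delta h_r\le b(M_r)\le2h_r .
\end{equation}
Take $M_1=U_{1,c_1(L_2)+1}$ and $\X_1=\{\emptyset\}$. Now let $r\ge2$ and $N=M_{r-1}$. We will apply Lemma \ref{lift} with $|Y|=L_r-L_{r+1}+1$. Since
$$H_N\equiv(1-t)^{L_r}\sum_jh_jt^j+\Delta_rt^r\pmod{t^{r+1}},$$
property (a) holds for the resulting matroid provided that
\begin{equation}\label{goal}
\sum_l\psi_{X_l}(|S_l|)=\Delta_r .
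\end{equation}
By \eqref{room}, we may use sets $S_l$ of total size up to $\delta\rho_r$. We choose them in two rounds.

\medskip\noindent\emph{Step 2: hyperplanes for later use.}
Put $D=\eta\rho_r\ge2$. For each $X\in\X_{r-1}$, attach to $X$ a set of size $k_X$, where $k_X$ is the least integer with $\varphi_X(k_X)\ge Db(X)$. By Lemma \ref{greedy}(i), we have $2\le k_X\le2D$ and
\begin{equation}\label{new}
Db(X)\le\varphi_X(k_X)\le sDb(X).
\end{equation}
By \eqref{fh} and \eqref{comp},
$$b(X)\le f_{r-2}(N)\le\sum_{i=0}^{r-2}(r-1-i)h_i\le4h_{r-2}.$$
Hence these sets contribute at most
$$2^s\cdot2D\cdot sD\cdot4h_{r-2}\le A_r$$
to the left side of \eqref{goal}. Their total size is at most $2^{s+1}D\le\delta\rho_r/2$. By \eqref{surplus}, the amount $a$ still missing in \eqref{goal} satisfies $0\le a\le2A_r$.

\medskip\noindent\emph{Step 3: removing the surplus.}
Go through $\X_{r-1}$ in order of decreasing $b(X)$. At each $X$, apply Lemma \ref{greedy}(ii) to the current amount $a$ and attach sets of the sizes it provides. We claim that whenever a hyperplane $X$ is reached,
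\begin{equation}\label{ratio}
a/b(X)\le2\theta\Gamma\rho_r^2/\delta .
\end{equation}
For the first hyperplane, (b) and \eqref{bases} give
$$b(X)\ge \frac{b(N)}{\Gamma\rho_{r-1}}\ge\frac{\delta h_{r-2}}{\Gamma},$$
and \eqref{ratio} follows from $a\le2A_r$. At a later hyperplane $X$, the amount $a$ is smaller than $b(X')$ for every $X'$ already used, and hence smaller than $b(N)$. If $a\ge1$, then (b) provides $X''\in\X_{r-1}$ with $b(X'')\le a\le\Gamma\rho_{r-1}b(X'')$. This $X''$ has not been used, so $b(X'')\le b(X)$. Therefore $a/b(X)\le\Gamma\rho_{r-1}\le\theta\Gamma\rho_r^2$, which proves \eqref{ratio}.

By (b), the last hyperplane has exactly one basis. The process thus ends with $a=0$, so \eqref{goal} holds. By \eqref{ratio}, Lemma \ref{greedy}(ii) and \eqref{const}, the sets chosen in this step have total size at most $\delta\rho_r/2$. Lemma \ref{lift} now yields a matroid $M_r$ satisfying (a).

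\medskip\noindent\emph{Step 4: verification of} (b).
Let $\X_r$ consist of a hyperplane with $b(N)$ bases and, for each $X\in\X_{r-1}$, of hyperplanes with $b(X)$ and $\varphi_X(k_X)$ bases. Then $|\X_r|<2^r$. Since $sD\le\Gamma\rho_r$, \eqref{new} shows that the two intervals coming from $X$ overlap and cover $[b(X),\Gamma\rho_rDb(X)]$. This contains $[b(X),\Gamma\rho_{r-1}b(X)]$, because $\rho_rD=\eta\rho_r^2\ge\rho_{r-1}$. So $[1,b(N)]$ is covered. Finally, \eqref{bases} gives $b(M_r)\le2h_r\le\Gamma\rho_rb(N)$. This completes the induction.
\end{proof}

\begin{example}
The mechanism is already visible for $h=(1,100,2000)$, where no hyperplanes need be saved for later. We have $c_1(23)=77$ and $c_2(23)=-47$. Start with $N=U_{1,78}$ and add $24$ elements. The only hyperplane of $N$ is empty, so $\psi_\emptyset(k)=\binom k2$, and $47=\binom{10}2+\binom22+\binom22$. The resulting matroid has rank two, parallel classes of sizes $78,10,2,2$, and ten further points. It has $102$ elements and $2101$ bases, so its $h$-vector is $h$.
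\end{example}

The Orlik--Terao algebra of a hyperplane arrangement has the same $h$-vector as the broken circuit complex of its matroid \cite[Theorem 4]{PS}. We thus obtain a counterpart to the necessary conditions for these algebras proved in \cite{JKL}.

\begin{corollary}
Every sequence as in Theorem \ref{thA} is the $h$-vector of the Orlik--Terao algebra of an arrangement defined over $\Q$.
\end{corollary}

We turn to the optimality of \eqref{hyp}.

\begin{proposition}\label{sharp}
For each $s$ there is a constant $K$ such that every nondecreasing $IN$-vector of length $s$ satisfies:
\begin{enumerate}[\rm(i)]
\item $\operatorname{dist}(\rho_{j+1},\Z)\le K\rho_{j+1}^2/\rho_j$ for $1\le j<s$;
\item $\rho_{j+2}/\rho_{j+1}\le\frac12+K(1/\rho_{j+1}+\rho_{j+1}/\rho_j)$ for $1\le j<s-1$.
\end{enumerate}
For $j=1$, inequality {\rm(i)} also holds for nondecreasing $BC$-vectors.
\end{proposition}

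\begin{proof}
Implied constants depend only on $s$. Let $M$ be a loopless matroid of rank $s$ with the given $h$-vector. By \eqref{fh},
$$f_i=h_i+(s-i+1)h_{i-1}+O(h_{i-2}).$$
Let $D_l$ be a smallest complement of a flat of rank $l-1$, and put $\sigma_l=|D_l|$. Building an independent set one element at a time gives $f_i\ge\sigma_1\cdots\sigma_i/i!$. On the other hand, an independent $i$-set has at least $i-l+1$ elements in $D_l$. Its elements can therefore be picked successively from $D_i,D_{i-1},\ldots,D_1$, and so $f_i\le\sigma_1\cdots\sigma_i$. It follows that $y=\sigma_{j+1}$ is $O(\rho_{j+1})$.

Let $F$ be the flat of rank $j$ complementary to $D_{j+1}$. An independent $(j+a)$-set either contains a basis of $F$ or has at least $a+1$ elements outside $F$. Hence
$$f_{j+a}=b(F)f_a(M/F)+O(y^{a+1}f_{j-1})\qquad(a=0,1,2).$$
The cases $a=0,1$ give $f_{j+1}=yf_j+O(y^2f_{j-1})$. Therefore
$$\rho_{j+1}=y-s+j+O(\rho_{j+1}^2/\rho_j),$$
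which proves (i). The case $a=2$ gives $h_{j+2}\le h_j\big(y^2/2+O(y^3/\rho_j)\big)$. Substituting the estimate for $y$ proves (ii).

For a $BC$-vector, take a simple matroid on $n$ elements as in Lemma \ref{bc}(ii). Then $w_2=h_2+sh_1+O(1)=O(\rho_2n)$. We may assume that $\rho_2^2/n$ is less than a small constant, since otherwise (i) is trivial. Let a longest line have $m$ points, and put $k=n-m$. By \eqref{w2},
$$w_2\ge n(n-1)/m\qquad\text{and}\qquad 0\le w_2-(m-1+km)\le\tbinom k2 .$$
Thus $k\le w_2/m=O(\rho_2^2)$, so $m\ge n/2$, and then $k=O(\rho_2)$. Consequently $w_2=(k+1)n+O(\rho_2^2)$, and (i) follows.
\end{proof}

By (i), once $\rho_j$ exceeds a large multiple of $\rho_{j+1}^2$, the entry $h_{j+1}$ must be close to a multiple of $h_j$, and most values are excluded. By (ii), the factor $2$ in \eqref{hyp} cannot be lowered at any index $i\ge2$ for $IN$-vectors. At $i=1$ it cannot be lowered for either kind of vector, because $h_2\le\binom{h_1+1}2$.

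\section{The asymptotic characterization}\label{sec4}

Fix $s$, and let $\mathcal P$ be the multiplicative group of polynomials
$$a=1+a_1z+\cdots+a_sz^s\pmod{z^{s+1}}$$
with real coefficients. The logarithm is an isomorphism of Lie groups from $\mathcal P$ to $\R^s$. A matroid $M$ with weights $\omega_e\ge0$ defines the element
$$F_{M,\omega}(z)=\sum_{I\in IN(M)}z^{|I|}\prod_{e\in I}\omega_e$$
of $\mathcal P$. Let $\widehat\K_s$ be the closure of the set of these elements. It is invariant under the rescalings $a(z)\mapsto a(\lambda z)$ with $\lambda>0$. Direct sums show that it is closed under multiplication. In the coordinates $p_i=i!a_i$, its slice $a_1=1$ is $\K_s$.

\begin{lemma}\label{approx}
The following statements hold:
\begin{enumerate}[\rm(i)]
\item If $h$ is an $IN$-vector of length $s$, then $p(h)$ lies within $O(1/h_1)$ of $\K_s$.
\item For each $a\in\widehat\K_s$ there are matroids $M_1,M_2,\ldots$ of rank $s$ with $H_{M_n}(z/n)\to a$.
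\end{enumerate}
\end{lemma}

\begin{proof}
For a loopless matroid of rank $s$ on $n$ elements, \eqref{fh} gives $h_i=f_i+O(n^{i-1})$. Using uniform weights proves (i). For (ii), first let $a=F_{M,\omega}$. Replace each element $e$ by $\lfloor n\omega_e\rfloor$ parallel copies, add $s$ coloops, and truncate to rank $s$. The general case follows by a diagonal argument.
\end{proof}

The next argument follows the familiar principle that a semigroup contains the lattice points lying deep inside its asymptotic cone; compare Khovanskii \cite{Kh}. Theorem \ref{thA} supplies the elements needed to correct the approximation error.

\begin{proof}[Proof of Theorem \ref{thB}]
Let $U\subseteq\mathcal P$ be the set of all $u$ with positive coefficients such that $u_i^2>3u_{i-1}u_{i+1}$ for $1\le i<s$. It is open, and rescaling shows that $1$ lies in its closure. Theorem \ref{thA} with $\varepsilon=1$ has the following consequence:
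\begin{quote}
$(*)$ If $G_n$ are integer polynomials of degree at most $s$ with constant term $1$, and $G_n(z/n)$ tends to a point of $U$, then for large $n$ we have $G_n=H_M$ for a matroid $M$ of rank $s$.
\end{quote}
Hence $U\subseteq\widehat\K_s$. For every $a\in\widehat\K_s$, the open set $aU$ is therefore contained in $\widehat\K_s$ and has $a$ in its closure. So $\widehat\K_s$ is the closure of its interior.

Suppose that the boundary $B$ of $\widehat\K_s$ had positive measure. By Steinhaus' theorem on difference sets, applied to $\log B$, the set $BB^{-1}$ would contain a neighborhood of $1$. It would then meet $U$, contradicting the fact that $BU$ lies in the interior. Thus $B$ has measure zero. Rescaling identifies $\widehat\K_s\setminus\{1\}$ with $(0,\infty)\times\K_s$, so both conclusions pass to $\K_s$.

By Lemma \ref{approx}(i), a sequence with large $h_1$ whose density vector is at distance at least $\varepsilon$ from $\K_s$ is not an $IN$-vector. For the converse, compactness reduces us to the following situation. Along some sequence of integers $n\to\infty$, we are given integer polynomials $G_n$ of degree $s$ with constant term $1$, and $G_n(z/n)$ tends to an interior point $a$ of $\widehat\K_s$. We must realize $G_n$ for large $n$.

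Choose $u\in U$ so close to $1$ that $au^{-1}\in\widehat\K_s$. Let $M_n$ be the matroids given by Lemma \ref{approx}(ii) for $au^{-1}$. Define a polynomial $G_n'$ of degree at most $s$ by
$$G_n'\equiv(1-t)^sG_n/H_{M_n}\pmod{t^{s+1}}.$$
It has integer coefficients, since $H_{M_n}(0)=1$, and $G_n'(z/n)\to u$. By $(*)$, for large $n$ we have $G_n'=H_{M_n'}$ with $M_n'$ of rank $s$. Now \eqref{trunc} shows that $T_s(M_n\oplus M_n')$ has $h$-polynomial $G_n$.

Finally, for $h_1=n$ the density vectors of integer sequences form a grid with spacing $i!/n^i$ in the coordinate $p_i$. Since $\K_s$ is Jordan measurable, the counting formula follows.
\end{proof}

Every $IN$-vector is a $BC$-vector, and Lemma \ref{bc}(ii) gives $h_i\le w_i=O(h_1^i)$ for $BC$-vectors. This yields the following.

\begin{corollary}
For fixed $s\ge2$, the number of $BC$-vectors of length $s$ with $h_1=n$ is $\Theta\big(n^{\binom{s+1}2-1}\big)$.
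\end{corollary}

\section{The shape of the limiting body}\label{sec5}

\subsection{Nested matroids}
For $y\in\R_{\ge0}^s$, put $G_0=1$, and let $G_j$ be the part of degree at most $j$ of $G_{j-1}(z)e^{y_jz}$. Let $\widehat\G_s\subseteq\mathcal P$ be the set of all polynomials $G_s$ obtained in this way. It is closed, since the coefficient of $z$ is $\sum y_j$. Its slice $a_1=1$ is $\G_s$, with $t_j=y_1+\cdots+y_j$.

Multiplication by $e^{y_jz}$ is a limit of direct sums with free matroids of total weight $y_j$. Discarding terms of high degree corresponds to truncation. Hence $\G_s\subseteq\K_s$, and its points are limits of nested matroids.

For $a\in\mathcal P$ and $j\le s$, let $P_j(x)$ be the coefficient of $z^j$ in $a(z)e^{-xz}$. Then $P_j(0)=a_j$ and $P_j'=-P_{j-1}$. The next lemma identifies $\widehat\G_s$ with a set of right-Noetherian polynomials in the sense of Lin \cite{Li}. These are the univariate G\aa rding polynomials of Fang and Ma \cite{FM1}, who relate them to Pitman--Stanley polytopes in \cite[Section 5]{FM2}. The lemma is essentially their parametrization by roots.

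\begin{lemma}\label{roots}
We have $a\in\widehat\G_s$ if and only if there are $x_1\ge\cdots\ge x_s\ge0$ with $P_j(x_j)=0$ for all $j$. In that case $P_j(x)>0$ for $x<x_j$. Moreover, if $a$ reduces modulo $z^s$ to a point of $\widehat\G_{s-1}$, then
$$a\in\widehat\G_s\iff a_s\ge0\ \text{ and }\ P_s(x_{s-1})\le0 .$$
\end{lemma}

\begin{proof}
If $a=G_s$, put $x_j=y_j+\cdots+y_s$. Then $a\equiv G_{j-1}e^{x_jz}$ modulo $z^{j+1}$. So $P_j(x_j)=0$, and $P_j(x)>0$ for $x<x_j$. Conversely, the equations $P_j(x_j)=0$ determine $a_1,a_2,\ldots$ successively. Thus any $a$ satisfying them equals the polynomial $G_s$ for $y_j=x_j-x_{j+1}$, where $x_{s+1}=0$. The last assertion holds because $P_s$ is decreasing on $[0,x_{s-1}]$.
\end{proof}

Take $a_1=1$ and write $x_2=1-\alpha$ and $x_3=1-\beta$. The lemma shows that $\G_2=[0,1]$, and that $\G_3$ is given by
\begin{equation}\label{G3}
p_2=1-\alpha^2,\qquad 0\le p_3\le1-3\alpha^2+2\alpha^3\qquad(0\le\alpha\le1).
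\end{equation}
Similarly, $\G_4$ consists of the vectors for which, with $0\le\alpha\le\beta\le1$,
\begin{equation}\label{G4}
\begin{gathered}
p_2=1-\alpha^2,\qquad p_3=1-\beta^3-3\alpha^2(1-\beta),\\
0\le p_4\le1-4\beta^3+3\beta^4-6\alpha^2(1-\beta)^2 .
\end{gathered}
\end{equation}

\subsection{Independence complexes of small rank}
Let $e_k$ denote the elementary symmetric functions. The region of $\R^m$ where $e_1,e_2,e_3>0$ is a convex cone, on which both $e_3^{1/3}$ and $e_4/e_3$ are concave; see \cite{Ga} and \cite[Section 2]{HS}.

\begin{proof}[Proof of Theorem \ref{thC}(i)]
It remains to show that every $a=F_{M,\omega}$ lies in $\widehat\G_4$; the cases $s<4$ follow by reduction. After deleting loops and merging parallel elements, we may assume that $M$ is simple. Put
$$W=\sum_e\omega_e,\qquad \alpha=\Big(\sum_e\omega_e^2\Big)^{1/2}.$$
For a line $L$, write $e_k(L)$ for $e_k$ evaluated at the weights on $L$, and put $T=\sum_Le_3(L)$. We may assume $T>0$: add a direct summand $U_{2,3}$ of small weight and use that $\widehat\G_4$ is closed.

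A set of four points contains a collinear triple on at most one line. Therefore $a_2=e_2(\omega)$, $a_3=e_3(\omega)-T$, and
\begin{equation}\label{a4}
a_4\le e_4(\omega)-\sum_L\big(e_4(L)+e_3(L)(W-e_1(L))\big).
\end{equation}
We have $x_1=W$ and $x_2=W-\alpha$. Newton's identities give
$$P_3(x_2)=\tfrac13\Big(\sum_e\omega_e^3-\alpha^3\Big)-T<0 .$$
By Lemma \ref{roots}, $a$ reduces to a point of $\widehat\G_3$, and $x_3<x_2$.

Put $\gamma=W-x_3>\alpha$. Let $E_k$ be the coefficient of $z^k$ in $e^{-x_3z}\prod_e(1+\omega_ez)$. Then
$$E_1=\gamma,\qquad E_2=\tfrac12(\gamma^2-\alpha^2),\qquad E_3=T,$$
the last equality because $P_3(x_3)=0$. All three numbers are positive. By \eqref{a4},
\begin{equation}\label{P4}
P_4(x_3)\le E_4-\sum_L\big(e_4(L)+e_3(L)b_L\big),\qquad b_L=\gamma-e_1(L).
\end{equation}

Fix a line $L$ with $e_3(L)>0$. Let $\lambda$ be the vector $\omega$ followed by $m$ entries equal to $-x_3/m$, so that $e_k(\lambda)\to E_k$ as $m\to\infty$. Let $\lambda_L$ agree with $\lambda$ on $L$ and vanish elsewhere. For large $m$, both vectors lie in the cone described above. Their difference has coordinate sum $b_L$ and is supported where $\lambda_L$ vanishes. At $\lambda_L$, the partial derivative of $e_k$ in each such coordinate is $e_{k-1}(L)$. Bounding the two concave functions by their tangent planes at $\lambda_L$, and letting $m\to\infty$, we obtain
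$$E_3^{1/3}\le e_3(L)^{1/3}+\frac{e_2(L)}{3e_3(L)^{2/3}}\,b_L,\qquad
\frac{E_4}{E_3}\le\frac{e_4(L)}{e_3(L)}+\Big(1-\frac{e_2(L)e_4(L)}{e_3(L)^2}\Big)b_L .$$
Since $E_3=T\ge e_3(L)$, the first inequality gives $b_L\ge0$. The second then gives
$$e_3(L)E_4/T\le e_4(L)+e_3(L)b_L .$$
This also holds trivially when $e_3(L)=0$. Summing over $L$ and using \eqref{P4}, we find $P_4(x_3)\le0$. Lemma \ref{roots} completes the proof.
\end{proof}

\subsection{Broken circuit complexes of small rank}
The previous argument does not apply to broken circuit complexes, whose face numbers are not sums over independent sets with weights on the elements. We use the following inequality instead.

\begin{theorem}\label{power}
Let $\lambda_1,\ldots,\lambda_r\in\mathbb C$ be the roots of the characteristic polynomial of a loopless matroid. Then
$$\sum_i\lambda_i^3\le\Big(\sum_i\lambda_i^2\Big)^{3/2}.$$
\end{theorem}

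Write $\pi_k(M)=\sum_i\lambda_i^k$, so that $\pi_2=w_1^2-2w_2$ and $\pi_3=w_1^3-3w_1w_2+3w_3$. For a simple matroid on $n$ elements, \eqref{w2} gives
\begin{equation}\label{pi2}
\pi_2=n+\sum_L(|L|-1)(|L|-2).
\end{equation}
The next lemma is a substitute, valid for all matroids, for the inequality between second Betti numbers of an arrangement and its restriction used by Abe \cite{Ab}.

\begin{lemma}\label{contr}
Let $M$ be a simple matroid on $n$ elements, let $e$ lie on exactly $\nu$ lines, and put $d=n-\nu$. Then
$$\pi_2(M)\le\pi_2(M/e)+d^2+2(d-1)\sqrt{\pi_2(M/e)}.$$
\end{lemma}

\begin{proof}
Let the lines through $e$ have $2+d_1,\ldots,2+d_\nu$ points, so that $\sum d_i=d-1$. Consider a plane $P$ containing $e$. Suppose that it contains $k$ of these lines, relabelled so that $d_1\le\cdots\le d_k$. Let $Q_P$ be the sum of $(|L|-1)(|L|-2)$ over the lines $L\subseteq P$ avoiding $e$.

Such a line $L$ meets each line through $e$ at most once, and so it has at least $|L|-1$ points on the first $k-1$ of them. Counting ordered pairs of these points gives
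$$Q_P\le\sum_{\substack{i,j<k\\ i\ne j}}(1+d_i)(1+d_j).$$
Let $D_P$ be the sum of $d_id_j$ over all ordered pairs of distinct $i,j\le k$. Since $d_k$ is largest, $D_P\ge(d_1+\cdots+d_{k-1})^2$. Expanding the previous bound, we obtain
$$Q_P\le\Big(\sqrt{(k-1)(k-2)}+\sqrt{D_P}\Big)^2 .$$

The planes containing $e$ correspond to the lines of the simplification of $M/e$. As $P$ varies, the numbers $(k-1)(k-2)$ thus sum to $\pi_2(M/e)-\nu$, and the numbers $D_P$ sum to $(d-1)^2-\sum d_i^2$. By Cauchy--Schwarz,
$$\sum_PQ_P\le\pi_2(M/e)-\nu+(d-1)^2-\sum_i d_i^2+2(d-1)\sqrt{\pi_2(M/e)}.$$
By \eqref{pi2}, $\pi_2(M)=n+\sum_i d_i(d_i+1)+\sum_PQ_P$. The assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{power}]
We may assume that $M$ is simple, and we use induction on its size $n$. The empty matroid is trivial. Let $\kappa_{ef}$ be the size of the line through $e$ and $f$. The number $d$ associated with $e$ in Lemma \ref{contr} equals
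$$1+\sum_{f\ne e}\frac{\kappa_{ef}-2}{\kappa_{ef}-1}.$$
By Cauchy--Schwarz and the inequality $\kappa(\kappa-2)\le(\kappa-1)^2$,
$$d^2\le n\Big(1+\sum_{f\ne e}\frac{\kappa_{ef}-2}{\kappa_{ef}}\Big).$$
By \eqref{pi2}, the average of the right side over $e$ is $\pi_2(M)$. So we may fix $e$ with $d^2\le\pi_2(M)$.

Let $u,v,y$ be the square roots of $\pi_2(M)$, $\pi_2(M-e)$ and $\pi_2(M/e)$. Deletion-contraction gives
\begin{align*}
u^2-v^2&=2d-1,\\
\pi_3(M)-\pi_3(M-e)&=3d^2-3d+1+\tfrac32(u^2-y^2-d^2).
\end{align*}
Since $u\ge d$, we have $v\ge d-1$. Lemma \ref{contr} says that $v\le y+d-1$. Hence
$$u^2-y^2-d^2=v^2-(d-1)^2-y^2\le2(d-1)(v-d+1),$$
and therefore
$$\pi_3(M)-\pi_3(M-e)\le3(d-1)v+3d-2 .$$
By induction, it suffices to show that the right side is at most $u^3-v^3$. Regard $u=\sqrt{v^2+2d-1}$ as a function of $v\ge d-1$. Equality holds at $v=d-1$. The derivative of $u^3-v^3$ is $3v(u-v)$, which is at least $3(d-1)$ because
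$$u^2v^2-(v^2+d-1)^2=v^2-(d-1)^2\ge0 .\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thC}(ii)]
Since every $IN$-vector is a $BC$-vector, we need only show that limits of density vectors of $BC$-vectors, as $h_1\to\infty$, lie in $\G_s$. Take matroids on $n$ elements as in Lemma \ref{bc}(ii). Then $w_i=h_i+O(n^{i-1})$. Along a convergent sequence we have $\pi_2/n^2\to1-p_2$, so $p_2=1-\alpha^2$ with $0\le\alpha\le1$. For $s=3$ we also have
$$\pi_3/n^3\to1-\tfrac32p_2+\tfrac12p_3 .$$
By Theorem \ref{power} this limit is at most $\alpha^3$, which is the inequality in \eqref{G3}.
\end{proof}

Integrating \eqref{G3} and \eqref{G4} gives $\operatorname{vol}(\G_3)=3/10$ and $\operatorname{vol}(\G_4)=4/105$. By Macaulay's theorem, the corresponding bodies for $O$-sequences are defined by $0\le p_2\le1$ and $0\le p_{i+1}\le p_i^{(i+1)/i}$. Their volumes are $2/5$ and $2/21$.

\begin{corollary}
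The number of $BC$-vectors $(1,n,h_2,h_3)$ and the number of such $IN$-vectors are both asymptotic to $n^5/40$. The number of $IN$-vectors $(1,n,h_2,h_3,h_4)$ is asymptotic to $n^9/7560$. These are, respectively, three quarters and two fifths of all $O$-sequences of the same form.
\end{corollary}

\subsection{Large rank}
A real polynomial $g$ is \emph{right-Noetherian} if $g$ and its nonconstant derivatives all have real roots, and the largest root weakly decreases at each differentiation. Lin \cite[Theorem 1.4]{Li} proved that, to the right of the largest root of such a polynomial, $gg''/(g')^2$ is nondecreasing with limit $1-1/\deg g$.

\begin{lemma}\label{convex}
If $a\in\widehat\G_s$ has positive coefficients, then the sequence $z_j=a_{j-1}/a_j$, $1\le j\le s$, is strictly increasing and convex.
\end{lemma}

\begin{proof}
Let $1\le j<s$. By Lemma \ref{roots}, $g(x)=P_{j+1}(-x)$ is right-Noetherian and its real roots are negative. Also $g^{(k)}(0)=a_{j+1-k}$. At $x=0$ the function $gg''/(g')^2$ equals $z_j/z_{j+1}$. For $j\ge2$, its logarithmic derivative there is $z_{j+1}-2z_j+z_{j-1}$. Apply Lin's theorem.
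\end{proof}

\begin{proof}[Proof of Theorem \ref{thC}(iii)]
Let $N$ be a multiple of $5$, and let $A$ and $B$ be disjoint sets of size $N$. Consider the matroid on $A\cup B$ whose independent sets have at most $N$ elements, at most $3N/5$ of them in $A$. Replace each element of $B$ by two elements in series. The resulting matroid $M$ has rank $2N$, and
$$\sum_jf_j(M)z^j=\sum_{\substack{i\le3N/5\\ i+k\le N}}\binom Ni\binom Nk z^{i+2k}(1+2z)^{N-k}.$$
We show that for large $N$ this polynomial is not in $\widehat\G_{2N}$. By Lemma \ref{roots}, it is then not in $\widehat\G_s$ for any $s\ge2N$, although it lies in $\widehat\K_s$.

Fix $z$ near $4$, and choose an independent set $I$ with probability proportional to $z^{|I|}$. Let $i=|I\cap A|$, and let $k$ be the number of series pairs contained in $I$. By Stirling's formula, $(i/N,k/N)$ is exponentially concentrated at the maximizer of the strictly concave function
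$$\Phi(x,y)=\mathsf H(x)+\mathsf H(y)+x\log z+y\log\frac{z^2}{1+2z}$$
on the polygon $x,y\ge0$, $x\le3/5$, $x+y\le1$. Here $\mathsf H(x)=-x\log x-(1-x)\log(1-x)$.

For $z=4$, both partial derivatives of $\Phi$ at $(3/5,2/5)$ equal $\log(8/3)>0$. For $z$ near $4$, the maximizer therefore lies on the edge $x+y=1$. Its first coordinate is
$$x(z)=\min\{3/5,\xi(z)\},\qquad\text{where }\ \frac{\xi(z)}{1-\xi(z)}=\sqrt{2+1/z}.$$
Given $i$ and $k$, the variable $|I|-i-2k$ is binomial with parameters $N-k$ and $2z/(1+2z)$. Hence $|I|/N$ is exponentially concentrated at
$$m(z)=2-\frac{x(z)}{1+2z}.$$
A most likely value of $|I|$ has probability at least $1/(2N+1)$, so it equals $m(z)N+o(N)$.

Suppose that the polynomial lay in $\widehat\G_{2N}$ for infinitely many $N$. A most likely value $j$ satisfies $z_j\le z\le z_{j+1}$, where $z_j=f_{j-1}/f_j$. By Lemma \ref{convex}, the piecewise linear interpolation of $j\mapsto z_j$ has a concave inverse, and $j$ differs from the value of that inverse at $z$ by at most $1$. Thus $m$ would be concave near $4$. But $\xi(4)=3/5$ and $\xi'(4)<0$, so the derivative of $m$ jumps upward at $z=4$. This is a contradiction.
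\end{proof}

\section{Concluding remarks}\label{sec6}

Theorem \ref{thB} reduces the asymptotic form of Problem \ref{prob} for $IN$-vectors to the determination of $\K_s$. We have done this only for $s\le4$. In general $\K_s$ contains $\G_s$, and by \cite{ALOV,BH} it consists of vectors for which $(1,1,p_2,\ldots,p_s)$ is log-concave.

\begin{question}
What is the least $s$ with $\K_s\ne\G_s$? Is $\K_s$ semialgebraic for every $s$?
\end{question}

Theorem \ref{thA} and the sufficiency part of Theorem \ref{thB} apply to $BC$-vectors of every length, but the matching necessary condition has been proved only for $s\le3$. Lemma \ref{approx}(ii) has no obvious analogue for broken circuit complexes, since parallel elements do not affect them.

\begin{question}
Do the density vectors of $BC$-vectors of length $s$ approach $\K_s$ as $h_1\to\infty$?
\end{question}

An affirmative answer would show that almost all $BC$-vectors of a given length are $IN$-vectors. By Theorem \ref{thC}(ii), this is so for $s\le3$.

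Finally, all sequences realized in this paper are increasing. Our results therefore do not address $h$-vectors with a decreasing tail, and they do not settle Stanley's conjecture. A first step toward sequences whose length is not fixed would be to answer the following.

\begin{question}
Can the constant $C$ in Theorem \ref{thA} be chosen independently of $s$?
\end{question}

\end{document}
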